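\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\push}{push}
\DeclareMathOperator{\usr}{usr}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bs}{\mathbin{\natural}}

\title{\bfseries\Large A Dehn--Lickorish Theorem for Barbell Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

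\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact oriented manifold of dimension $d\geq4$ with arbitrary fundamental group. We show that every diffeomorphism of $M$ which is pseudo-isotopic to the identity becomes a product of barbell maps after connected sum with copies of $S^p\times S^{d-p}$, whatever its Hatcher--Wagoner invariants are. For $d=2n\geq4$ we determine the whole subgroup of the stable mapping class group generated by barbell maps. It consists of the classes which preserve the tangential $(n-1)$-type $\theta$ and whose mapping torus vanishes in the bordism group $\pi_1MT\theta$, and it is the normal closure of a single barbell map. For $2n\geq6$, virtually polycyclic fundamental group and large genus, the same description holds with no stabilization.
\end{abstract}

\section{Introduction}

Let $M$ be a smooth, compact, connected, oriented manifold of dimension $d\geq4$ with fundamental group $\pi$, and put
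$$\Gamma(M):=\pi_0\Diff(M,\partial).$$
We assume that $\partial M\neq\emptyset$; a closed manifold is treated by removing an open disc. A pseudo-isotopy of $M$ is a diffeomorphism of $M\times I$ which is the identity on $M\times0\cup\partial M\times I$, and its restriction to $M\times1$ is said to be pseudo-isotopic to the identity. Hatcher and Wagoner \cite{HW} attached to a pseudo-isotopy a first invariant $\Sigma\in\Wh_2(\pi)$ and, when this vanishes, a second invariant $\Theta$.

The barbell maps of Budney and Gabai \cite{BG1,BG2} give explicit elements of $\Gamma(M)$. For $p+q=d$, a $(p,q)$-barbell consists of disjoint framed spheres $S^p,S^q\subset M$ joined by an arc, and its barbell map is supported in a neighborhood of this configuration. Tan \cite{Tan} computed Hatcher--Wagoner invariants for barbells with one unknotted sphere. She deduced that for $d\geq6$ every diffeomorphism which comes from a pseudo-isotopy with $\Sigma=0$ is a product of such barbell maps. Her pseudo-isotopies all have $\Sigma=0$, so they leave the group $\Wh_2(\pi)$ untouched. On the other hand, a general barbell map can act nontrivially on homology, and it behaves in many ways like a Dehn twist \cite{Liu}. Dehn twists generate the mapping class group of a surface, by the theorem of Dehn and Lickorish \cite{Li}. This suggests the following.

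\begin{question}
Which diffeomorphisms of $M$ are products of barbell maps?
\end{question}

Fix $2\leq p\leq q$ with $p+q=d$. Let $W=S^p\times S^q\setminus\operatorname{int}D^d$, let $W_k$ be the boundary connected sum of $k$ copies of $W$, and let $M_k=M\bs W_k$. Write $\cB(M)\subset\Gamma(M)$ for the subgroup generated by the $(p,q)$-barbell maps, and set
$$\Gamma_\infty(M):=\varinjlim_k\Gamma(M_k),\qquad \cB_\infty(M):=\varinjlim_k\cB(M_k).$$
We call $f\in\Gamma(M)$ \emph{stably a product of barbell maps} if its image lies in $\cB_\infty(M)$. Our first result has no hypothesis on $\Sigma$ or on $\pi$, and it includes dimensions 4 and 5.

\begin{theorem}\label{thm:PI}
Let $d\geq4$ and $f\in\Gamma(M)$. If $f$ is pseudo-isotopic to the identity, then it is stably a product of $(p,q)$-barbell maps. If $p=2$, $d\geq6$ and $\pi_2M=0$, the converse also holds.
\end{theorem}

In even dimensions we answer the stable form of the question completely. Let $d=2n$ and $p=q=n$. Factor the classifying map of $TM$ as
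$$M\xrightarrow{\ \ell\ }B\xrightarrow{\ \theta\ }BO(2n),$$
where $\ell$ is $n$-connected and the fiber of $\theta$ has trivial homotopy groups in degrees $\geq n$. This is the tangential $(n-1)$-type of $M$. Extend the $\theta$-structure $\ell$ over each $M_k$ in the standard way \cite{GRW2}. Let $\Gamma^\theta_\infty(M)$ be the stable group of isotopy classes of diffeomorphisms $f$ equipped with a homotopy rel boundary from $f^*\ell$ to $\ell$, and let $\Gamma^0_\infty(M)$ be its image in $\Gamma_\infty(M)$. The Pontryagin--Thom construction for the mapping torus gives a homomorphism
$$\alpha:\Gamma^\theta_\infty(M)\to\pi_1MT\theta,$$
where $MT\theta$ is the Thom spectrum of the inverse of the vector bundle classified by $\theta$. The following is our main result.

\begin{theorem}\label{thm:main}
Let $M$ have dimension $2n\geq4$ and arbitrary fundamental group. For $f\in\Gamma_\infty(M)$ the following are equivalent.
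\begin{enumerate}
\item[(1)] $f$ is a product of $(n,n)$-barbell maps.
\item[(2)] $f$ lies in the commutator subgroup of $\Gamma^0_\infty(M)$.
\item[(3)] $f$ has a lift $\tilde f\in\Gamma^\theta_\infty(M)$ with $\alpha(\tilde f)=0$.
\end{enumerate}
Moreover, $\cB_\infty(M)$ is the normal closure of one barbell map supported in $W_2$.
\end{theorem}

In dimension 4 this reads as follows.

\begin{corollary}\label{cor:four}
Let $M$ be a closed smooth oriented 4-manifold with an open disc removed. There is an exact sequence
$$1\to\cB_\infty(M)\to\Gamma^0_\infty(M)\to\pi_1MT\theta\to0.$$
\begin{enumerate}
\item[(1)] If $M$ is spin, then $MT\theta=MTSpin(4)\wedge B\pi_+$, and $\Gamma^0_\infty(M)$ consists of the classes which act trivially on $\pi$ and on spin structures.
\item[(2)] If the universal cover of $M$ is not spin, then $MT\theta=MTSO(4)\wedge B\pi_+$, and $\Gamma^0_\infty(M)$ consists of the classes which act trivially on $\pi$.
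\item[(3)] If $\pi$ is finite, barbell maps generate a subgroup of finite index in $\Gamma_\infty(M)$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} fails in general without stabilization (Example~\ref{ex:A2}). Above dimension 4, however, it is often enough that $M$ already contains sufficiently many copies of $W$. The \emph{genus} $g(M)$ is the largest number of disjoint copies of $W$ in $M$. Let $\usr(\Z[\pi])$ denote the unitary stable rank, as in \cite{Fr}; it is finite when $\pi$ is virtually polycyclic \cite{CS}.

\begin{theorem}\label{thm:unstable}
Let $M$ have dimension $2n\geq6$, and suppose that $g(M)\geq\usr(\Z[\pi])+5$. Then $f\in\Gamma(M)$ is a product of $(n,n)$-barbell maps in $M$ itself if and only if it satisfies the conditions of Theorem~\ref{thm:main}. In particular, every diffeomorphism of $M$ which is pseudo-isotopic to the identity is isotopic to a product of barbell maps.
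\end{theorem}

\begin{remark}
For closed simply connected 4-manifolds the stable mapping class group is an orthogonal group, by work of Wall, Kreck and Quinn \cite{Wall,Kr,Q2,GGHKP}, and Theorem~\ref{thm:main} becomes a statement about integral quadratic forms. For general $\pi$, Gabai \cite{Ga} showed that a diffeomorphism of a 4-manifold is stably isotopic to the identity exactly when it admits a pseudo-isotopy with $\Sigma=0$, and Singh \cite{Si} showed that $\Sigma$ is stably surjective. So in dimension 4 the content of Theorem~\ref{thm:PI} lies in the classes with $\Sigma\neq0$. Tan's theorem needs no stabilization, and it is not a special case of ours. We make no claim about unstable generation in dimension 4.
\end{remark}

\begin{remark}
Galatius and Randal-Williams \cite{GRW2} proved that $\alpha$ is onto and has perfect kernel, which gives the equivalence of (2) and (3). We use their theorem. It is a homological statement and does not provide generators for the kernel. The description of diffeomorphisms by loops of attaching spheres appears in work of Gay \cite{Gay}, Kosanovi\'c \cite{Ko} and Tan \cite{Tan}. The passage from a surgery to a change of gluing map is modeled on Lickorish's argument \cite{Li}, and Theorem~\ref{thm:unstable} relies on a connectivity theorem of Friedrich \cite{Fr}.
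\end{remark}

Here is the plan of the paper. In Section~\ref{sec:local} we show that diffeomorphisms supported in an embedded $W_m$ become central once a single barbell map is killed. In Section~\ref{sec:push} we deduce that every disc pushing map is stably a product of barbell maps. The idea is to trade a loop of discs for Brunnian loops with more and more components, until multiple disjunction forces them to be trivial. Section~\ref{sec:handles} contains a cancellation lemma for handlebodies. In Section~\ref{sec:cerf} we follow a Cerf diagram with arbitrary handle slides and prove Theorem~\ref{thm:PI}. In Section~\ref{sec:bordism} we prove Theorem~\ref{thm:main}, and in Section~\ref{sec:unstable} we remove the stabilization.

\section{Barbell maps and local diffeomorphisms}\label{sec:local}

We first fix conventions. Diffeomorphisms of $d$-manifolds are the identity near the boundary, the base point lies on the boundary, and stabilization takes place near the base point. Embeddings of codimension zero preserve orientation, and $j_*$ denotes extension by the identity along such an embedding $j$. We write $\Lambda=\Z[\pi]$. The $i$-th summand of $W_k$ contains framed spheres $a_i\cong S^p$ and $b_i\cong S^q$ which meet transversely in one point. They are joined to the boundary by standard framed arcs, called \emph{tethers}.

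Let $X$ be a connected $d$-manifold with boundary and let $\{r,s\}=\{p,q\}$. Near the base point choose $k$ parallel unknotted proper embeddings of $D^{r-1}\times D^{s+1}$. The closure of their complement is
$$X[k]=X\bs V_k,\qquad V_k=\natural^k(S^s\times D^r).$$
Let $G_k(X)=\pi_1\Emb_\partial(\bigsqcup_kD^{r-1}\times D^{s+1},X)$. Isotopy extension gives an exact sequence
\begin{equation}\label{eq:push}
G_k(X)\xrightarrow{\ \push\ }\Gamma(X[k])\longrightarrow\Gamma(X).
\end{equation}
The manifold $V_k$ is a neighborhood in $W_k$ of the $s$-dimensional core spheres and their tethers. Thus $X[k]\subset X_k$.

\begin{definition}[\cite{BG1,BG2}]
Take $X=S^p\times D^q$ and $r=p$, so that $U:=X[1]=S^p\times D^q\bs S^q\times D^p$. The \emph{model barbell map} $\beta\in\Gamma(U)$ is the push of the loop which swings the $(p-1)$-disc once around $S^p\times0$. A \emph{barbell map} of $M$ is the image of $\beta^{\pm1}$ under an embedding $U\to M$, for either orientation of $U$. The images $R,S$ of the two core spheres are the \emph{cuffs}, and the arc joining them is the \emph{bar}.
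\end{definition}

We use two standard features of this construction. First, $\beta$ becomes isotopic to the identity when either cuff is filled in by a handle. Second, a $p$-disc which crosses $S$ once is carried to its tubing with $\pm R$ along the bar, and the action on homology is
\begin{equation}\label{eq:homology}
x\longmapsto x\pm(x\cdot S)R\pm(x\cdot R)S.
\end{equation}
Let $e\in\Gamma(W_2)$ be the barbell map with cuffs $a_1$ and $b_2$. We put
$$E=E(M):=\text{the normal closure of $e$ in }\Gamma_\infty(M),\qquad Q:=\Gamma_\infty(M)/E.$$

Next we describe the diffeomorphisms which move whole summands. We can obtain $M_k$ from $M$ by replacing $k$ disjoint balls with copies of $W$. The group $K=S(O(p)\times O(q))$ acts on $W$, linearly on $\partial W$. So a loop in $\Emb(\bigsqcup_kD^d,M)/(K\wr\mathfrak S_k)$ determines an element of $\Gamma(M_k)$. Up to homotopy this is the space of $k$ unordered points of $M$, each labeled by an unoriented tangent $p$-plane. Its fundamental group is $(\{\pm1\}\times\pi)\wr\mathfrak S_k$, the group of monomial matrices with entries in $\pm\pi$. We call the resulting diffeomorphisms \emph{monomial maps}. Such a map acts on the classes $a_i$, and also on the classes $b_i$, by its matrix. Since $\pi_1K\to\pi_1SO(d)$ is onto, the twist along the neck of a summand is isotopic to the identity.

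\begin{definition}
An element of $\Gamma_\infty(M)$ is \emph{local} if it has the form $j_*\varphi$ for an embedding $j:W_m\to M_k$ and some $\varphi\in\Gamma(W_m)$.
\end{definition}

Permutations of summands and sign changes are local.

\begin{lemma}\label{lem:move}
Let $j:W_m\to M_k$ be an embedding and $\varphi\in\Gamma(W_m)$. Then $j_*\varphi$ is conjugate in $\Gamma_\infty(M)$ to the copy of $\varphi$ supported in the summands numbered $k+1,\dots,k+m$. The conjugating element can be chosen to be an even permutation of the summands of an embedded $W_{2m+2}$.
\end{lemma}

\begin{proof}
We may assume that $j(W_m)$ lies in the interior. Its complement is connected, since its boundary is. Join it by an arc to $m+2$ new summands, forming an embedded $W_{2m+2}$. Exchange the two blocks of $m$ summands, and if $m$ is odd exchange the remaining two summands as well.
\end{proof}

It follows that $E(M)$ is generated by the classes $j_*e$ for all embeddings $j:W_2\to M_k$. If $X$ has connected boundary, an embedding $X\to M_k$ extends to embeddings $X_N\to M_{k+N}$. Therefore it carries $E(X)$ into $E(M)$.

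\begin{lemma}\label{lem:central}
Every even permutation of the summands of an embedded $W_m$ lies in $E$. Consequently local classes are central in $Q$. If $d\geq5$ and $m\geq5$, even permutations already lie in the normal closure of $e$ in $\Gamma(W_m)$.
\end{lemma}

\begin{proof}
For the first assertion we may take $M=D^d$ and $m\geq5$. By \eqref{eq:homology}, the conjugates of $e$ by permutations act on the span of the $a_i$ by the elementary matrices, and on the span of the $b_i$ by their inverse transposes. These matrices generate $SL_m(\Z)$. So every even permutation is a product of conjugates of $e^{\pm1}$ and an element of the subgroup $T\subset\Gamma(W_m)$ acting trivially on homology. The alternating group is perfect. It therefore suffices to show that $T$ is solvable for $d\geq5$, and has solvable image in $\Gamma_\infty(D^4)$ for $d=4$.

Let $d\geq5$. The image of $T$ in the group of homotopy self-equivalences of $W_m$ is nilpotent \cite{DZ}. Passing to self-equivalences rel boundary is an extension by a quotient of the abelian group $\pi_dW_m$. The pseudo-isotopy classes of diffeomorphisms homotopic to the identity rel boundary form a quotient of the structure group of $W_m\times I$ rel boundary, which is solvable by the surgery exact sequence. Finally, pseudo-isotopy implies isotopy for $W_m$ by Cerf's theorem \cite{Ce}. So $T$ is solvable.

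Let $d=4$. On the closed manifold $W_m\cup D^4$, an element of $T$ is pseudo-isotopic to the identity \cite{Kr}, and hence stably isotopic to it \cite{Q2,GGHKP}. So stably it is a power of the boundary twist, which is central in each $\Gamma(W_N)$. Thus the image of $T$ is abelian.

For the second assertion, let $j_*\varphi$ be local and $f\in\Gamma_\infty(M)$, both supported in $M_k$. By Lemma~\ref{lem:move} and the first assertion, $j_*\varphi$ is equal in $Q$ to a class whose support is disjoint from that of $f$.
\end{proof}

In particular, the order of the summands never matters in $Q$.

\section{Disc pushing maps are products of barbell maps}\label{sec:push}

The next proposition is the main geometric tool of the paper. It holds for both choices of $(r,s)$, and it needs no computation of the group $G_k(X)$.

\begin{proposition}\label{prop:push}
Let $\chi$ be a homomorphism from $\Gamma_\infty(X)$ onto a group in which all local classes become central. Then $\chi(\push\gamma)=1$ for all $k$ and all $\gamma\in G_k(X)$. In particular $\push\gamma\in E(X)$.
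\end{proposition}

\begin{proof}
\emph{Step 1: independence of the embedding.} Call an embedding $\iota:V_k\to W_N$ \emph{admissible} if it is standard near the disc along which the sum with $X$ is formed, and extends to an embedding of $W_k$. After increasing $N$, any two admissible embeddings differ by a diffeomorphism of $W_N$. Indeed, as in Lemma~\ref{lem:move}, an exchange of blocks carries either of them to the standard embedding into $k$ new summands. Conjugation by a local class does not change the value of $\chi$. Hence
$$\rho(\gamma):=\chi\big((\id_X\bs\iota)_*\push\gamma\big)$$
does not depend on the admissible embedding $\iota$. This defines homomorphisms $\rho$ on all the groups $G_k=G_k(X)$, which are unchanged by relabeling the discs. We must show that they are trivial.

\emph{Step 2: three operations.} Let $d_i:G_k\to G_{k-1}$ forget the $i$-th disc. Removing a boundary half-ball around the $i$-th standard disc does not change $X$ up to isotopy. So $d_i$ has a section $s_i$, which adds a stationary disc. The maps $\epsilon_i=s_id_i$ are commuting idempotent endomorphisms of $G_k$. The push of $s_i\gamma$ is the push of $\gamma$ extended along an admissible embedding, so
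\begin{equation}\label{eq:stationary}
\rho(s_i\gamma)=\rho(\gamma).
\end{equation}

The \emph{cable} $c\gamma\in G_{k+1}$ of $\gamma\in G_k$ is obtained by restricting the first thickened disc to two thinner parallel discs, labeled $1$ and $1'$. Forgetting either of them gives back $\gamma$. The push of $c\gamma$ is the push of $\gamma$ extended along the inclusion $X[k]\subset X[k+1]\subset X_{k+1}$. This inclusion sends the first $s$-sphere of $V_k$ to the connected sum of the $s$-spheres labeled $1$ and $1'$. That sum meets the $r$-sphere labeled $1$ once and misses those labeled $2,\dots,k$. So plumbing with the $r$-spheres labeled $1,2,\dots,k$ extends the embedding to $W_k$. It is therefore admissible, and
\begin{equation}\label{eq:cable}
\rho(c\gamma)=\rho(\gamma).
\end{equation}

\emph{Step 3: reduction to Brunnian loops.} Let $Br_k=\bigcap_i\ker d_i\subset G_k$. In the factorization
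$$\gamma=\big(\gamma\,\epsilon_i(\gamma)^{-1}\big)\cdot\epsilon_i(\gamma)$$
the first factor is killed by $\epsilon_i$ and the second is fixed by it. If $\gamma$ is killed or fixed by some $\epsilon_j$, then so are both factors. Doing this for $i=1,\dots,k$ writes $\gamma$ as a product of elements which are killed or fixed by each $\epsilon_i$. Such an element is a Brunnian loop with stationary discs added. By \eqref{eq:stationary} it suffices to show that $\rho(Br_m)=1$ for all $m\geq1$.

\emph{Step 4: adding a component.} For $\gamma\in Br_m$ put
$$\delta=c\gamma\cdot\epsilon_{1'}(c\gamma)^{-1}\cdot\epsilon_1(c\gamma)^{-1}\in G_{m+1}.$$
Since $\gamma$ is Brunnian, $\epsilon_i(c\gamma)=1$ for $i\geq2$ and $\epsilon_1\epsilon_{1'}(c\gamma)=1$. Hence every $\epsilon_i$, including $\epsilon_1$ and $\epsilon_{1'}$, kills $\delta$. So $\delta\in Br_{m+1}$. By \eqref{eq:stationary} and \eqref{eq:cable},
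$$\rho(\delta)=\rho(\gamma)\rho(\gamma)^{-1}\rho(\gamma)^{-1}=\rho(\gamma)^{-1}.$$
Thus $\rho(Br_m)\subset\rho(Br_{m+1})$.

\emph{Step 5: multiple disjunction.} Goodwillie and Klein \cite{GK} proved the following. Given $m\geq2$ disjoint submanifolds of a $d$-manifold, $d\geq4$, with handle dimensions $q_i\leq d-3$ relative to the boundary, the $m$-cube formed by the embedding spaces of their partial unions is $\big(3-d+\sum_i(d-q_i-2)\big)$-cartesian. For our discs $q_i=r-1$, so the cube is $(3-d+m(s-1))$-cartesian. Since $s\geq2$, its total homotopy fiber is simply connected for $m\geq d-1$.

In each direction, adding a stationary disc gives a homotopy section which is natural in the other discs. So the long exact sequences of the iterated homotopy fibers split, and the fundamental group of the total fiber is $Br_m$. Hence $Br_m=1$ for $m\geq d-1$. By Step 4, $\rho(Br_m)=1$ for all $m$. The last assertion follows from Lemma~\ref{lem:central}.
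\end{proof}

The cuffs of a barbell need not have dual spheres, so one more cabling is needed to reach all barbell maps.

\begin{corollary}\label{cor:E}
We have $\cB_\infty(M)=E(M)$. Moreover, $e$ is a product of commutators in $\Gamma(W_N)$ for some $N$.
\end{corollary}

\begin{proof}
Clearly $E(M)\subset\cB_\infty(M)$. Since $\partial U$ is connected, the reverse inclusion follows once we show that $\beta\in E(U)$. Write $X=S^p\times D^q$, $U=X[1]$ and $\beta=\push\gamma$. In $G_2(X)$ we have
$$c\gamma=\epsilon_{1'}(c\gamma)\cdot\delta\qquad\text{with }d_{1'}\delta=1.$$
Regard the three pushes as diffeomorphisms of $X[2]=U[1]\subset U\bs W$. The push of $\epsilon_{1'}(c\gamma)$ is $\beta$. The push of $\delta$ dies in $\Gamma(U)$, so it lies in $E(U)$ by \eqref{eq:push} and Proposition~\ref{prop:push}. The push of $c\gamma$ is $\beta$ implanted along an embedding $X[1]\to U\bs W$ with second cuff $S\#b_1$. This cuff has the dual sphere $a_1$, so the embedding extends to $X\bs W$. By Proposition~\ref{prop:push} for $X$, this push lies in $E(U)$ too. Hence $\beta\in E(U)$.

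The class $e$ is the push of a loop in $G_1(W_1)$. So the last statement is Proposition~\ref{prop:push} applied to the abelianization of $\Gamma_\infty(W_1)$.
\end{proof}

\section{Handlebodies and cancellation}\label{sec:handles}

All cobordisms in this paper are products along the boundary. Let $Y_k^-$ be the cobordism from $M$ to $M_k$ given by $k$ trivial $p$-handles with belt spheres $b_i$. The module $H_p(Y_k^-,M;\Lambda)$ is free, with basis the images of the $a_i$, and the coordinates of a class are its intersection numbers with the $b_i$. Let $Y_k^+$ be the cobordism from $M_k$ to $M$ given by $(p+1)$-handles attached along the $a_i$. Upside down, it is the analogue of $Y_k^-$ with $p$ and $q$ exchanged. For $u\in\Gamma(M_k)$ put
$$Y(u):=Y_k^-\cup_uY_k^+,$$
where a point $x$ in the top of $Y_k^-$ is glued to $u(x)$.

For $f\in\Gamma(M)$, let $C_f$ be $M\times I$ with its top identified with $M$ by $f$. Then $Y(f\bs\id)\cong C_f$, and $C_f\cong C_h$ rel boundary exactly when $h^{-1}f$ is pseudo-isotopic to the identity. Increasing $k$ does not change $Y(u)$. Replacing $M$ by $M_j$ adds $W_j\times I$ along the side.

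We say that a diffeomorphism of $M_k$ \emph{extends over} $Y_k^\pm$ if it has an extension which is the identity on $M$ and on the side. Such diffeomorphisms can be absorbed into $Y_k^\pm$ without changing $Y(u)$. We need three kinds.

\begin{itemize}
\item Monomial maps extend over both $Y_k^-$ and $Y_k^+$, since $K$ also acts on the two elementary cobordisms between $D^d$ and $W$.
\item A \emph{$b$-push} is a diffeomorphism of $M_k$ which is the identity near the $b_i$, and which induces the trivial mapping class on the manifold $M$ obtained by surgery on them. It extends over $Y_k^-$: extend by the identity over the dual handles, and use the isotopy in a collar of $M$. An \emph{$a$-push} is defined in the same way and extends over $Y_k^+$.
\item A \emph{slide} is a barbell map whose cuffs are parallel copies of $a_i$ and $b_j$, with $i\neq j$. It becomes trivial after surgery on $b_j$, and also after surgery on $a_i$. So it extends over both $Y_k^-$ and $Y_k^+$. If its bar represents $g\in\pi$, it acts on $H_p(Y_k^-,M;\Lambda)$ by the elementary matrix $a_j\mapsto a_j\pm ga_i$. Slides lie in $E$ by Corollary~\ref{cor:E}.
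\end{itemize}

\begin{lemma}\label{lem:bpush}
Every $b$-push is the product of a diagonal monomial map with entries in $\pi$ and an element of $E$ which fixes the $b_i$ and their tethers. The analogous statement holds for $a$-pushes.
\end{lemma}

\begin{proof}
The complement of the $b_i$ has fundamental group $\pi$, and homotopic arcs in it are isotopic since $d\geq4$. So a $b$-push changes the $i$-th tether only by an element of $\pi$ and a twist of the framing. Diagonal monomial maps with entries in $\pi$ and neck twists are $b$-pushes which realize these changes. After composing with them, we may assume that the framed tethers are fixed. The complement of a neighborhood of the $b_i$ and their tethers is a standard copy of $M[k]$, and its inclusion into the surgered manifold fills in the standard discs. Now apply \eqref{eq:push} and Proposition~\ref{prop:push}.
\end{proof}

\begin{lemma}\label{lem:cancel}
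Let $u\in\Gamma(M_k)$, and suppose that the spheres $u^{-1}(a_i)$ represent the standard basis of $H_p(Y_k^-,M;\Lambda)$. Then, after replacing $M$ by some $M_j$ if $d=4$,
$$u=u_+\circ(h\bs\id)\circ u_-$$
for an $a$-push $u_+$, a $b$-push $u_-$ and some $h\in\Gamma(M)$. In particular $Y(u)\cong C_h$.
\end{lemma}

\begin{proof}
The intersection numbers of the $u^{-1}(a_i)$ with the $b_j$ over $\Lambda$ form the identity matrix, and both families have geometrically dual spheres. If $d\geq5$, the Whitney trick removes the excess intersections, as in the $s$-cobordism theorem.

If $d=4$, we use the stable Whitney trick \cite{Q1}. The part of the proof of the 5-dimensional $s$-cobordism theorem which precedes disc embedding \cite[\S7.1]{FQ} is smooth and holds for every $\pi$. It isotopes the $u^{-1}(a_i)$ until the excess intersections are paired by framed immersed Whitney discs whose interiors miss both families. Each double point among these discs is removed by adding a summand $S^2\times S^2$ there and tubing the two sheets into the two factors. The new summands lie in the connected complement of the spheres, so they may be regarded as summands of $M$. Then the Whitney moves can be made.

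In both cases we may now isotope $u$ so that the framed sphere $u^{-1}(a_i)$ meets the tubular neighborhoods $\nu(b_j)$ exactly as $a_i$ does. Then $\nu(b_i)\cup u^{-1}\nu(a_i)$ defines an embedding of $k$ copies of $W$ which agrees with the standard one on the $\nu(b_i)$. Surgery on the $b_i$ turns both embeddings into embeddings of $k$ balls in $M$, and these are ambient isotopic. The end of the isotopy is the identity on the pieces glued in by the surgery. So it defines a $b$-push $u_-^{-1}$ which agrees with $u^{-1}$ on the $\nu(a_i)$.

Thus $uu_-^{-1}$ is the identity near the $a_i$, and surgery on them gives a class $h\in\Gamma(M)$. By definition $u_+=uu_-^{-1}(h\bs\id)^{-1}$ is an $a$-push.
\end{proof}

\begin{lemma}\label{lem:mu}
There is a homomorphism $\mu:\pm\pi^{ab}\to Q$ such that the class of the monomial map with matrix $A$ is $\mu(\det A)$.
\end{lemma}

\begin{proof}
Take $k\geq2$. Permutations are central in $Q$, so the $k$ commuting copies of $\{\pm1\}\times\pi$ have the same image. Hence the monomial maps have abelian image in $Q$. The abelianization of the monomial group is $\pm\pi^{ab}\times\Z/2$, and the kernel of the determinant on it is generated by
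$$z=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
So it suffices to show that the monomial map $z$ lies in $E$, and we may take $M=D^d$.

Choose a product $w$ of slides with the same matrix in $SL_2(\Z)$. Then $u=zw^{-1}$ satisfies the hypothesis of Lemma~\ref{lem:cancel}. It extends over $Y_2^-$, so $C_h\cong Y(u)\cong C_{\id}$. Thus $h$ is a diffeomorphism of a simply connected manifold which is pseudo-isotopic to the identity. It is trivial in $\Gamma_\infty(D^d)$, by \cite{Ce} for $d\geq5$ and by \cite{Q2,GGHKP} for $d=4$. Since $\pi=1$, Lemma~\ref{lem:bpush} gives $u_\pm\in E$. Hence $u\in E$, and so $z\in E$.
\end{proof}

\section{From Cerf diagrams to products of barbell maps}\label{sec:cerf}

We now treat Cerf diagrams with any number of births, crossings and handle slides. We first study the lower handles alone.

Let $\Phi$ be a diffeomorphism of $Y_k^-$ which is the identity on $M$ and on the side. It acts on $H_p(Y_k^-,M;\Lambda)=\Lambda^k$, and we write $\det\Phi\in\Z[\pi^{ab}]^\times$ for the determinant of this action. Call $\Phi$ \emph{good} if
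$$\det\Phi\in\pm\pi^{ab}\qquad\text{and}\qquad[\Phi|_{M_k}]=\mu(\det\Phi)\in Q.$$
Good diffeomorphisms form a group, and goodness is invariant under isotopy. By Lemmas~\ref{lem:bpush} and~\ref{lem:mu}, extensions of $b$-pushes and of monomial maps are good. We use the same definitions, with the same $\mu$, for $Y_k^+$ and $H_q(Y_k^+,M;\Lambda)$.

\begin{proposition}\label{prop:good}
Let $g$ be the standard Morse function on $Y_k^-$, with $k$ critical points of index $p$. If $g$ and $g\circ\Phi$ are joined by a path of Morse functions on this cobordism, then $\Phi$ is good. The same holds for $Y_k^+$.
\end{proposition}

\begin{proof}
The argument uses only $2\leq p\leq d-2$, so it applies to $Y_k^+$ as well. Choose a generic path $(g_t,v_t)$ of Morse functions and gradient-like vector fields from the standard pair to its pullback by $\Phi$. There are finitely many \emph{crossing times}, when two critical values agree, and finitely many \emph{slide times}, when a trajectory joins two critical points. These times are all distinct.

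Away from the slide times, the descending discs meet $M$ in a framed link. This link is always trivial. It is trivial at $t=0$, and it changes only by isotopies and by band sums of one component with a parallel copy of another. The core arc of a band can be made disjoint from a system of disjoint spanning $p$-discs, since $p+1<d$. So a band sum preserves triviality.

If $t$ is not a crossing time, regular levels of $g_t$ cut $Y_k^-$ into $k$ elementary cobordisms. Each has a trivial framed attaching sphere. This follows from the last paragraph away from the slide times, and by continuity at those times. We build a diffeomorphism of $Y_k^-$, called a \emph{marking} at time $t$, one level at a time, starting from the identity of $M$. Suppose that the level below the $j$-th critical point has been identified with $M_{j-1}$. Choose an oriented Morse chart, and an ambient isotopy of $M_{j-1}$ which carries the standard framed sphere to the attaching sphere. These choices identify the standard cobordism from $M_{j-1}$ to $M_j$ with the $j$-th elementary cobordism.

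We claim that two markings at the same time differ by a good diffeomorphism. Changing the isotopy at the $j$-th step changes the identification by an extension of a $b$-push for one handle over $M_{j-1}$. The space of oriented Morse charts has two components, so changing the chart adds at most a sign change. In either case the change is a good diffeomorphism $\delta$ of the $j$-th standard piece. Extend $\delta$ by the identity below that piece and by $(\delta|_{M_j}\times\id)\bs\id$ above it. The extension restricts to $\delta|_{M_j}\bs\id$ on $M_k$. Its matrix is triangular, and its only nontrivial diagonal entry is that of $\delta$. So it is good. Applying this for $j=1,\dots,k$ proves the claim.

Markings can be chosen continuously on any interval without crossing times, even if it contains slide times. Near a crossing time the link in $M$ is defined and trivial. An isotopy from the standard link to it identifies all $k$ handles at once, continuously in $t$. On either side of the crossing, this identification is isotopic to a marking after composition with a permutation, and permutations are good.

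The identity is a marking at $t=0$. So all markings at all times are good. Since $\Phi^{-1}$ is a marking at $t=1$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
Let $F$ be a pseudo-isotopy with $F|_{M\times1}=f$, and let $\mathrm{pr}:M\times I\to I$ be the projection. We use the two-index theorem of Hatcher and Wagoner \cite[Chapters I and V]{HW}; see also \cite{Si} for $d=4$. For $d\geq4$ and $2\leq p\leq d-2$, it provides a generic path of functions from $\mathrm{pr}$ to $\mathrm{pr}\circ F$ with these properties:
\begin{itemize}
\item every nondegenerate critical point has index $p$ and value below $1/2$, or index $p+1$ and value above $1/2$;
\item all births occur at the beginning and all deaths at the end.
\end{itemize}
No condition on $\Sigma(F)$ is needed here.

Let $k$ be the number of births. Let $g$ be obtained from $\mathrm{pr}$ by $k$ standard births near the base point, outside the support of $f$. Its middle level splits $M\times I$ as $Y_k^-\cup Y_k^+$. By Cerf's uniqueness of births \cite{Ce}, applied at both ends, $g$ and $g\circ F$ are joined by a path of Morse functions $g_t$ whose level $1/2$ separates the two indices.

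Choose an isotopy $\Psi_t$ of $M\times I$ rel boundary which carries $g^{-1}(1/2)$ to $g_t^{-1}(1/2)$. Then $G=F\circ\Psi_1$ preserves $Y_k^-$ and $Y_k^+$, and on each of them $g_t\circ\Psi_t$ is a path of Morse functions from $g$ to $g\circ G$. The map $f\times\id$ preserves $g$. So by Proposition~\ref{prop:good} both
$$\Phi_-=G|_{Y_k^-}\qquad\text{and}\qquad\Phi_+=(f^{-1}\times\id)\circ G|_{Y_k^+}$$
are good. On the middle level, $f\bs\id=\Phi_-\circ\Phi_+^{-1}$. Therefore
$$[f]=\mu(\det\Phi_-)\,\mu(\det\Phi_+)^{-1}\in Q.$$

It remains to compare the two determinants. The map $G$ preserves the nonsingular intersection pairing between $H_p(Y_k^-,M;\Lambda)\cong H_{p+1}(Y_k^+,M_k;\Lambda)$ and $H_q(Y_k^+,M;\Lambda)$, and $f\times\id$ acts trivially on the latter module. So $\det\Phi_+$ is the inverse of the conjugate of $\det\Phi_-$, where conjugation inverts group elements. This operation fixes every element of $\pm\pi^{ab}$. Hence the determinants agree, $[f]=1$, and $f\in E=\cB_\infty(M)$.

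For the converse, let $p=2$, $d\geq6$ and $\pi_2M=0$, so that $\pi_2M_k=\Lambda^k$. Let $H\subset\Gamma_\infty(M)$ be the group of classes $u$ which are restrictions of diffeomorphisms of some $Y_k^+$, now allowed to restrict to an arbitrary $h\in\Gamma(M)$ on the top. Then $Y(u)\cong C_h$. So $u\mapsto h$ is a well-defined homomorphism $\lambda$ from $H$ to the group of pseudo-isotopy classes of diffeomorphisms of $M$. It kills slides, and $\lambda(f\bs\id)=f$.

An element of $E$ acts trivially on $\pi$, and acts on $\pi_2M_k$ by a stably elementary matrix. After multiplication by slides it therefore fixes the homotopy classes $a_i$. Since $d\geq6$ and $\pi_2SO(d-2)=0$, it can then be isotoped to fix the framed spheres $a_i$. Thus $E\subset H$. By Lemmas~\ref{lem:move} and~\ref{lem:central}, each generator $j_*e$ of $E$ is conjugate to the slide $e$ by an element of $E$. So $\lambda(E)=1$, which proves the converse.
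\end{proof}

The same theorem tells us how much of a gluing map is remembered by the cobordism.

\begin{corollary}\label{cor:product}
If $u\in\Gamma(M_k)$ and $Y(u)\cong C_f$ rel boundary, then $[u]\in(\im\mu)\,[f]\,(\im\mu)$ in $Q$.
\end{corollary}

\begin{proof}
The classes $u^{-1}(a_i)\in H_p(Y_k^-,M;\Lambda)$ give the boundary matrix of the handle complex of $(Y(u),M)$. This matrix is invertible and has trivial Whitehead torsion. After increasing $k$, it is a product of elementary and monomial matrices. So after precomposing $u$ with slides and monomial maps, which does not change $Y(u)$, Lemma~\ref{lem:cancel} applies. It gives $u=u_+(h\bs\id)u_-$ with $C_h\cong C_f$. Now $[h]=[f]$ by Theorem~\ref{thm:PI}, and $[u_\pm]\in\im\mu$ by Lemma~\ref{lem:bpush}.
\end{proof}

\section{The bordism obstruction in even dimensions}\label{sec:bordism}

From now on $p=q=n\geq2$. The group $\Gamma^\theta_\infty(M)$ is the fundamental group of the stable moduli space of $\theta$-manifolds at $(M,\ell)$. By \cite[Theorem 1.5]{GRW2}, which allows $2n=4$ and any fundamental group, the map from this moduli space to $\Omega^\infty MT\theta$ is acyclic. An acyclic map is onto on fundamental groups and has perfect kernel. As $\pi_1MT\theta$ is abelian, $\ker\alpha$ is the commutator subgroup of $\Gamma^\theta_\infty(M)$. Hence conditions (2) and (3) of Theorem~\ref{thm:main} define the same subgroup
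$$P\subset\Gamma_\infty(M),$$
and $P$ is perfect. We will show that its image in $Q$ is abelian.

\begin{lemma}\label{lem:surgery}
Let $f\in P$. After replacing $M$ by some $M_k$, the cobordism $C_f$ is obtained from $M\times I$ by surgery on a framed link of $n$-spheres in the interior.
\end{lemma}

\begin{proof}
After stabilizing, $f$ lifts to a product of commutators in the fundamental group of the moduli space of $\theta$-manifolds. So there is a smooth $M$-bundle with a fiberwise $\theta$-structure over an oriented surface $S$ with one boundary circle, which is trivialized along $\partial M\times S$ and has monodromy $f$ along $\partial S$. Choose a handlebody $J\subset\mathbb R^3$ with $\partial J=S\cup D^2$, and glue $\partial M\times J$ to the total space. The result is a $(2n+2)$-dimensional cobordism $V$ from $M\times I$ to $C_f$, rel boundary. The map $\ell$ extends to a map $V\to B$ which classifies the stable tangent bundle of $V$.

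We first make $(V,M)$ $n$-connected by surgery in the interior, keeping the map to $B$. Surgery on finitely many circles kills the kernel of $\pi_1V\to\pi_1B=\pi$. Suppose that $(V,M)$ is $(i-1)$-connected with $2\leq i\leq n$. Then $\pi_i(V,M)$ is a finitely generated $\Lambda$-module. Since $M\to B$ is $n$-connected, its generators lift to elements of $\ker(\pi_iV\to\pi_iB)$. These are represented by framed embedded spheres on which surgery is compatible with the map to $B$, and such surgeries kill $\pi_i(V,M)$. At the end, $V$ is $n$-connected relative to both ends.

Since $\dim V\geq6$, handle trading leaves only handles of index $n$, $n+1$ and $n+2$. The boundary map from $(n+1)$-handles to $n$-handles is onto. For each $n$-handle, add a connected summand $S^{n+1}\times S^{n+1}$ to $V$. Slide one of the two new $(n+1)$-handles over the old ones until its algebraic boundary is that $n$-handle, and cancel the pair by the Whitney trick. Turn $V$ upside down and repeat. Now $V$ has only $(n+1)$-handles, so it is the trace of the required surgery.
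\end{proof}

\begin{lemma}\label{lem:gluing}
Suppose that $C_f$ is obtained from $M\times I$ by surgery on a framed link of $n$-spheres. Then there are $u\in\Gamma(M_k)$ and a local class $\tau\in\Gamma(M_k)$ with
$$Y(u)\cong C_{\id},\qquad Y(u\tau)\cong C_f.$$
\end{lemma}

\begin{proof}
Let the link have $m$ components. Join their tubular neighborhoods to a collar of $M\times0$ by thickened arcs. The union is a copy of
$$Y_m^-=(M\times I)\bs\big(\natural^m\,S^n\times D^{n+1}\big).$$
Let $Y'$ be the closure of its complement, a cobordism from $M_m$ to $M$. The surgery replaces each $S^n\times D^{n+1}$ by $D^{n+1}\times S^n$. Hence
$$C_{\id}\cong Y_m^-\cup Y',\qquad C_f\cong Y_m^-\cup_\tau Y',$$
where $\tau$ exchanges the two factors in each summand, together with a reflection if $n$ is odd. This class is local.

The link has codimension $n+1$, so both boundary inclusions of $Y'$ are isomorphisms on $\pi_i$ for $i<n$. Handle trading, which is available for these indices since $\dim Y'\geq5$, gives $Y'$ a decomposition with handles of index $n$ and $n+1$ only.

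We claim that the $n$-handles are attached trivially. Each attaching sphere is null-homotopic in $M_m$, and a null-homotopy together with the core of the handle defines an $n$-sphere in $Y'$. Since $\pi_nM_m\to\pi_n(M\times I)$ is onto, we can choose the null-homotopy so that this sphere is null-homotopic in $M\times I$. The tangent bundle is then trivial over it. By immersion theory, the framed attaching sphere is therefore regularly homotopic to the standard one. For links of $(n-1)$-spheres in a $2n$-manifold, a generic regular homotopy is an isotopy. This proves the claim.

The same argument applies to the dual handles attached to $M\times1$. By the Euler characteristic, $Y'$ has $k-m$ handles of index $n$ and $k$ of index $n+1$, for some $k$. So its middle level is identified with $M_k$ both from below and from above. The comparison of these two identifications is the required $u$.
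\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:E}, it remains to prove that $P=E$.

Let $f\in P$, and choose $u$ and $\tau$ by Lemmas~\ref{lem:surgery} and~\ref{lem:gluing}. Corollary~\ref{cor:product} gives
$$[u]\in\im\mu\qquad\text{and}\qquad[f]\in(\im\mu)\,[u][\tau]\,(\im\mu).$$
By Lemma~\ref{lem:central}, $[\tau]$ is central. So the image of $P$ in $Q$ lies in the subgroup generated by $\im\mu$ and the center, which is abelian. Since $P$ is perfect, this image is trivial. Thus $P\subset E$.

Conversely, $W_N$ is built from its boundary by attaching cells of dimension $\geq n$, and the fiber of $\theta$ has no homotopy in these degrees. So a $\theta$-structure on $W_N$ is determined, up to homotopy rel boundary, by its boundary values. Hence every local class lies in $\Gamma^0_\infty(M)$. By Corollary~\ref{cor:E}, each generator $j_*e$ of $E$ is a product of commutators of local classes. Thus $E\subset P$.
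\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
For $n=2$ the components of the fiber of $\theta$ are aspherical. Since the boundary is nonempty, the space of $\theta$-structures on $M_k$ rel boundary has contractible components. So $\Gamma^\theta_\infty(M)=\Gamma^0_\infty(M)$, and Theorem~\ref{thm:main} gives the exact sequence. In cases (1) and (2) we have $B=BSpin(4)\times B\pi$ and $B=BSO(4)\times B\pi$ respectively, which gives the stated descriptions.

If $\pi$ is finite, then the fiber of $\theta$ has finite homotopy groups. So $M_k$ has finitely many $\theta$-structures rel boundary up to homotopy, and their number is bounded independently of $k$. Hence $\Gamma^0_\infty(M)$ has finite index. The group $\pi_1MT\theta$ is finitely generated, and rationally it is $H_5(BSO(4);\mathbb Q)=0$. So it is finite.
\end{proof}

\begin{example}\label{ex:A2}
Let $n$ be even, and let $M$ be the plumbing of two copies of the tangent disc bundle of $S^n$ at one point. Let $f$ be the commutator of the Dehn twists along the two zero sections. These twists act on $H_nM$ by the two simple reflections of the root lattice $A_2$, so $f$ acts with order 3. The intersection form is definite, so every cuff in $M$ is null-homologous. By \eqref{eq:homology}, $f\notin\cB(M)$. However, $M$ is built from its boundary by attaching cells of dimension $\geq n$, so both twists lie in $\Gamma^0_\infty(M)$. Hence $f$ is stably a product of barbell maps.
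\end{example}

\section{Removing the stabilization when the genus is large}\label{sec:unstable}

In this section $2n\geq6$, all manifolds have fundamental group $\pi$, and $\kappa=\usr(\Z[\pi])$ is finite.

We recall the complex $K(X)$ of Galatius and Randal-Williams \cite[\S5]{GRW1}, in its discrete version. A vertex is an embedding of $W$ into $X$ together with a thickened tether, which ends in a standard way in a fixed coordinate patch on $\partial X$. The core of a vertex is the union of its two core spheres and its tether. Vertices span a simplex when their cores are disjoint. Friedrich \cite{Fr} proved that
\begin{equation}\label{eq:conn}
K(X)\text{ is }\Big\lfloor\frac{g(X)-\kappa-3}{2}\Big\rfloor\text{-connected.}
\end{equation}

For a simplex $\sigma$ with $m$ vertices, let $X_\sigma$ be the complement of a thin regular neighborhood of the cores. It is well defined up to a diffeomorphism which is canonical up to isotopy, and $X=X_\sigma\bs W_m$. An edge $\{v,w\}$ determines a transposition $t(v,w)\in\Gamma(X)$, and this induces a diffeomorphism $X_v\to X_w$. By \eqref{eq:conn} we obtain:
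\begin{equation}\label{eq:genus}
\text{if }g(X)\geq\kappa+3,\text{ then all the }X_v\text{ are diffeomorphic, and }g(X_v)\geq g(X)-1.
\end{equation}

Let $E'(X)\subset\Gamma(X)$ be the normal subgroup generated by the classes $j_*e$ for embeddings $j:W_2\to X$, and put $Q'(X)=\Gamma(X)/E'(X)$. By Lemma~\ref{lem:move}, $Q=\varinjlim_kQ'(M_k)$.

\begin{lemma}\label{lem:t}
If $g(N)\geq\kappa+5$, then all transpositions $t(v,w)$ have the same image $t\in Q'(N)$. This element is central, and $t^2=1$.
\end{lemma}

\begin{proof}
Let $\sigma=\{v,w,w'\}$ be a 2-simplex. Applying \eqref{eq:genus} three times gives $g(N_\sigma)\geq2$, so the three summands belong to an embedded $W_5$. By the last assertion of Lemma~\ref{lem:central}, $t(v,w)=t(v,w')$ in $Q'(N)$. Since $K(N_v)$ is connected, the class of $t(v,w)$ depends only on $v$. It is symmetric in $v$ and $w$, and $K(N)$ is connected, so it is constant. A conjugate of a transposition is a transposition, so $t$ is central. Transpositions have square one.
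\end{proof}

\begin{proposition}\label{prop:injective}
If $g(N)\geq\kappa+5$, then $Q'(N)\to Q'(N\bs W)$ is injective.
\end{proposition}

\begin{proof}
Put $X=N\bs W$, and let $v_0$ be the vertex given by the new summand. We construct a left inverse. For a vertex $v$ of $K(X)$, let $T_v$ be the set of isotopy classes rel boundary of diffeomorphisms $N\to X_v$, modulo precomposition with $E'(N)$. It is nonempty by \eqref{eq:genus}, so it is a right $Q'(N)$-torsor. For an edge $\{v,w\}$ define
$$c_{vw}:T_v\to T_w,\qquad c_{vw}(x)=\big(t(v,w)\circ x\big)\cdot t.$$
By Lemma~\ref{lem:t} this map is equivariant, and $c_{wv}=c_{vw}^{-1}$.

Let $\sigma=\{v,w,y\}$ be a 2-simplex. Each of $X_v$, $X_w$, $X_y$ is the sum of $X_\sigma$ with two of the three summands, and the transpositions only relabel these summands. The composite $X_v\to X_w\to X_y\to X_v$ exchanges the summands $w$ and $y$. By Lemma~\ref{lem:t} it acts on $T_v$ as $t$. Hence $c_{yv}c_{wy}c_{vw}$ is multiplication by $t^4=1$.

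Thus the $T_v$ form a locally constant system of torsors on $K(X)$. This complex is simply connected by \eqref{eq:conn}. So the set $T$ of parallel sections maps bijectively to each $T_v$. The discrete group $\Diff(X,\partial)$ acts on the whole system, and therefore on the torsor $T$. Using the base point $\id\in T_{v_0}$ we obtain a homomorphism
$$\eta:\Diff(X,\partial)\to Q'(N)\qquad\text{with}\qquad\eta(f\bs\id)=[f].$$
A diffeomorphism lies in $\ker\eta$ as soon as it fixes one vertex $v$ and acts trivially on $T_v$.

By fragmentation, a diffeomorphism isotopic to the identity is a product of diffeomorphisms each of which is isotopic to the identity inside a small ball. A small enough ball misses one of two fixed disjoint vertices. So each factor lies in $\ker\eta$, and $\eta$ factors through $\Gamma(X)$.

Finally, let $j:W_2\to X$ be an embedding. By \eqref{eq:genus}, some vertex $v$ is disjoint from its image. Then $j_*e$ fixes $v$ and restricts to an element of $E'(X_v)$, so it acts trivially on $T_v$. Hence $\eta$ factors through $Q'(X)$ and is the required left inverse.
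\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Proposition~\ref{prop:injective} applies to every $M_k$, so $Q'(M)\to Q$ is injective. If $f\in\Gamma(M)$ satisfies the conditions of Theorem~\ref{thm:main}, then its class in $Q$ is trivial, and hence $f\in E'(M)\subset\cB(M)$. The converse is immediate. The last assertion follows from Theorem~\ref{thm:PI}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BG1} R. Budney and D. Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem{BG2} R. Budney and D. Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, Int. Math. Res. Not. (2025).

\bibitem{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970).

\bibitem{CS} D. Crowley and J. Sixt, \emph{Stably diffeomorphic manifolds and $l_{2q+1}(\Z[\pi])$}, Forum Math. 23 (2011).

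\bibitem{DZ} E. Dror and A. Zabrodsky, \emph{Unipotency and nilpotency in homotopy equivalences}, Topology 18 (1979).

\bibitem{FQ} M. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem{Fr} N. Friedrich, \emph{Homological stability of automorphism groups of quadratic modules and manifolds}, Doc. Math. 22 (2017); arXiv:1612.04584.

\bibitem{Ga} D. Gabai, \emph{3-spheres in the 4-sphere and pseudo-isotopies of $S^1\times S^3$}, arXiv:2212.02004.

\bibitem{GGHKP} D. Gabai, D. Gay, D. Hartman, V. Krushkal and M. Powell, \emph{Pseudo-isotopies of simply connected 4-manifolds}, arXiv:2311.11196.

\bibitem{GRW1} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018).

\bibitem{GRW2} S. Galatius and O. Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017); arXiv:1601.00232.

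\bibitem{Gay} D. Gay, \emph{Diffeomorphisms of the 4-sphere, Cerf theory and Montesinos twins}, Algebr. Geom. Topol. (2025).

\bibitem{GK} T. Goodwillie and J. Klein, \emph{Multiple disjunction for spaces of smooth embeddings}, J. Topol. 8 (2015); arXiv:1407.6787.

\bibitem{HW} A. Hatcher and J. Wagoner, \emph{Pseudo-isotopies of compact manifolds}, Ast\'erisque 6 (1973).

\bibitem{Ko} D. Kosanovi\'c, \emph{Diffeomorphisms of 4-manifolds from graspers}, 2025.

\bibitem{Kr} M. Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Lecture Notes in Math. 763, Springer, 1979.

\bibitem{Li} W. B. R. Lickorish, \emph{A representation of orientable combinatorial 3-manifolds}, Ann. of Math. 76 (1962).

\bibitem{Liu} Y. Liu, \emph{Barbell twists are natural}, arXiv:2608.02801.

\bibitem{Q1} F. Quinn, \emph{The stable topology of 4-manifolds}, Topology Appl. 15 (1983).

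\bibitem{Q2} F. Quinn, \emph{Isotopy of 4-manifolds}, J. Differential Geom. 24 (1986).

\bibitem{Si} O. Singh, \emph{Pseudo-isotopies and diffeomorphisms of 4-manifolds}, arXiv:2111.15658.

\bibitem{Tan} X. Tan, \emph{Cerf diagrams and Hatcher-Wagoner invariants for barbell maps}, arXiv:2604.00939.

\bibitem{Wall} C. T. C. Wall, \emph{Diffeomorphisms of 4-manifolds}, J. London Math. Soc. 39 (1964).

\end{thebibliography}

\end{document}
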